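\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\FF}{{\cal F}}
\newcommand{\MM}{{\cal M}}
\newcommand{\VV}{{\cal V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ll}{\overrightarrow{L}}
\newcommand{\Ul}{\underrightarrow{U}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Reflected BSDEs with two optional barriers and monotone coefficient
via minimal pairs of supermartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Klimsiak and
Rzymowski for reflected backward stochastic differential equations with two
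optional barriers of class (D) separated by a special semimartingale. The
filtration is general, the coefficient is continuous and non-increasing, and the
terminal time may be infinite. Locally, the solution is the difference of a
minimal pair of supermartingales, and one perturbation of this pair yields the
Skorokhod condition. The proof needs no Snell envelope, Dynkin game, It\^o
formula, approximation of the coefficient or earlier result on backward equations.
\end{abstract}

\section{Introduction}

Fix a filtration $\mathbb F=(\FF_t)_{t\ge0}$ with the usual conditions and a
stopping time $T$ with values in $[0,\infty]$. Suppose we are given a terminal
value $\xi$, a coefficient $f$, a finite variation process $V$ and optional
barriers $L,U$. This paper is about the reflected backward stochastic
differential equation (RBSDE)
\begin{equation}\label{eq:intro}
\begin{cases}
dY_t=-f(t,Y_t)\,dt-dV_t-dR_t+dM_t\ \mbox{ on }[0,T],\qquad Y_T=\xi,\\
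L\le Y\le U,\qquad R\mbox{ increases only at }L\mbox{ and decreases only at }U,
\end{cases}
\end{equation}
in which $M$ is a local martingale and $R$ is a predictable process of finite
variation.

Equations with two barriers go back to Cvitani\'c and Karatzas \cite{CK}, who
worked with a Brownian filtration, continuous barriers, square-integrable data
and a Lipschitz coefficient. Monotone coefficients and integrable data on a
general filtration were treated by Klimsiak \cite{K} for c\`adl\`ag barriers. For
optional barriers, see \cite{GIOOQ,GIOQ} ($L^2$-data, Lipschitz coefficient) and
\cite{KRS} (Brownian filtration, monotone coefficient).

Klimsiak and Rzymowski \cite{KR} solved (\ref{eq:intro}) in the generality
considered here. Their proof starts from the theory of non-reflected equations
and of Snell envelopes. It solves the one-barrier problem by three successive
approximations, and then iterates a nonlinear version of Bismut's system. Finally,
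it removes the integrability from Mokobodzki's condition by a two-parameter
approximation, which is controlled through a representation by nonlinear Dynkin
games. The later papers \cite{KR2,KR3} allow $f$ to depend on the martingale
part when the filtration is Brownian and the horizon is bounded. They also build
on earlier existence theorems for backward equations.

Our aim is a direct proof. The barriers are optional processes of class (D) with
\begin{equation}\label{eq:term}
\limsup_{a\to\infty}L_{T\wedge a}\le\xi\le\liminf_{a\to\infty}U_{T\wedge a}.
\end{equation}
The remaining hypotheses are labelled so as to match \cite{KR}. A \emph{chain} is
a non-decreasing sequence of stopping times $\tau_k\le T$ such that, almost surely,
$\tau_k=T$ for all large $k$.
\begin{enumerate}
\item[(H1$'$)] $E|\xi|<\infty$, and $E|V|_{\tau_k}<\infty$, $k\ge1$, for some chain
$\{\tau_k\}$.
\item[(H2)] The map $y\mapsto f(t,y)$ is non-increasing for a.e. $t$.
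\item[(H3)] The map $y\mapsto f(t,y)$ is continuous for each $t$.
\item[(H4)] For each $y\in\BR$, $\int_0^T|f(r,y)|\,dr<\infty$ a.s.
\item[(H6)] Some special semimartingale $X$ satisfies $L\le X\le U$.
\end{enumerate}
Theorem \ref{th:main} says that under these hypotheses (\ref{eq:intro}) has
exactly one solution. It contains Theorems 6.5 and 6.7 of \cite{KR} (we use the
numbering of the arXiv version), where $E|V|_T$ and $E\int_0^T|f(r,0)|\,dr$ are
assumed finite. It also contains Theorem 6.8 there, subject to a necessary
correction. That theorem asks of $V$ only that $|V|_T<\infty$ a.s., but its proof
begins by choosing a chain as in (H1$'$). Such a chain need not exist, and
without it the statement is false. For finite $T$ the chain is necessary for the
existence of a solution (Remark \ref{rem:V}). The results of \cite{KR} on optimal
stopping and Dynkin games are neither used nor reproved here.

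In Section \ref{sec3}, we define solutions and prove a maximum principle by
stopping at a first hitting time. Uniqueness follows from it.

Section \ref{sec4} contains the main idea. On a bounded interval on which the data
are integrable, and after a reduction to $V=0$, we consider all pairs $(I,J)$ with
prescribed terminal values such that
\[
L\le I-J\le U,\qquad I+\int_0^\cdot f^+(r,I_r-J_r)\,dr,\quad
J+\int_0^\cdot f^-(r,I_r-J_r)\,dr\ \mbox{ are supermartingales}.
\]
This class is closed under decreasing limits, so it has a minimal element. By
(H2), lowering $I$ does no harm to the supermartingale property required of $J$.
If the reflection in $I$ acted away from $L$, we could therefore lower $I$ and stay
in the class. Thus a minimal pair gives a solution $Y=I-J$. Both barriers and the
nonlinearity are handled in this one step.

In Section \ref{sec5}, we pass to the whole of $[0,T]$. This takes one more
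application of the maximum principle.

Several of the ingredients have a history. Writing the value of a Dynkin game as
a difference of two supermartingales is due to Bismut \cite{B}. For $f$ independent of
$y$, the pair is known to be the smallest one whose difference lies between the
barriers, see \cite{KQR,GIOQ}. In those papers it is constructed by iterating
Snell envelopes. Solutions of reflected equations are described as smallest
$g$-supermartingales in \cite{PX}, and minimal supersolutions of non-reflected
equations are obtained from Zorn's lemma in \cite{HKM}. Our choice of a minimal
element is the argument of Brezis and Browder \cite{BB}. The perturbation is
modelled on the bump construction in Perron's method \cite{I} (see \cite{BS} for a
stochastic version). The $\ve$-hitting times are standard in optimal stopping
\cite{EK}, and localization along chains is Klimsiak's (see the account in
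\cite{KR2}). What appears to be new is the above class of pairs, and the derivation
of the Skorokhod condition from minimality in it (Lemma \ref{lm:flat}).

\section{Notation and standing assumptions}\label{sec2}

Time intervals are always intersected with $[0,\infty)$, and a process given on
$[0,\theta]$ is extended by stopping at $\theta$. We write $D^\theta$ for $D$
stopped at $\theta$. Relations between processes hold up to evanescence. A process
$D$ is of class (D) if the variables $D_\sigma$, with $\sigma$ a finite stopping time, are
uniformly integrable. A path is regulated if it has one-sided limits, and then
$\Delta^+D_t=D_{t+}-D_t$. We put
\[
\Ll_t=\limsup_{s\uparrow t,\,s<t}L_s,\qquad \Ul_t=\liminf_{s\uparrow t,\,s<t}U_s,
\qquad \pi_t(y)=(y\vee L_t)\wedge U_t .
\]

The symbol $\MM_{loc}$ stands for the c\`adl\`ag local martingales starting from
$0$. The symbol $\VV$ stands for the progressively measurable processes starting
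from $0$ with finite variation on compact intervals, and $\VV^+$, $\VV_p$ for the
non-decreasing and the predictable ones among them. For $A\in\VV$, $|A|$ is the
variation, $A=A^+-A^-$ is the Jordan decomposition, and
$A^*_t=A_t-\sum_{s<t}\Delta^+A_s$ is the c\`adl\`ag part. Since $A-A^*$ is adapted and
left-continuous, $A$ is optional. For numbers and for $f$, the superscripts $\pm$
denote positive and negative parts.

By a \emph{supermartingale} we mean an optional process $S$ of class (D) such that
$E(S_\tau|\FF_\sigma)\le S_\sigma$ for all bounded stopping times $\sigma\le\tau$.
Right-continuity is not required. Apart from elementary martingale theory and the
fact that d\'ebuts of optional sets are stopping times, we use four classical results.
\begin{enumerate}
\item[(F1)] \emph{Section theorem} \cite[IV.84]{DM}. For an optional set $\Gamma$ and
$\ve>0$, there is a stopping time $\sigma$ with graph in $\Gamma$ such that
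$P(\sigma<\infty)\ge P(\exists t:(\omega,t)\in\Gamma)-\ve$. Applied to
$\{|D|>\lambda\}\cap[\alpha,\beta]$, with $D$ optional and $\alpha\le\beta$ bounded
stopping times, it gives
\begin{equation}\label{eq:max}
\lambda P\Big(\sup_{\alpha\le t\le\beta}|D_t|>\lambda\Big)\le
\sup_{\alpha\le\sigma\le\beta}E|D_\sigma| ,
\end{equation}
where $\sigma$ runs over stopping times. Hence optional processes of class (D) have bounded
paths, and inequalities between optional processes may be tested at bounded
stopping times.
\item[(F2)] \emph{Optional projection} \cite[VI.43]{DM}. If a measurable process $G$ is
dominated by an integrable variable, there is an optional process equal to
$E(G_\sigma|\FF_\sigma)$ at each bounded stopping time $\sigma$. Clearly it is a
supermartingale when $G$ is non-increasing.
\item[(F3)] \emph{Mertens decomposition} (\cite{M}, \cite[Appendix I, Theorem 20]{DM}). Every
supermartingale has the form $S=S_0+N-K$, where $N\in\MM_{loc}$ is a uniformly
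integrable martingale, $K\in\VV^+\cap\VV_p$ and $EK_\infty<\infty$.
\item[(F4)] A process $A\in\VV_p$ has locally integrable variation, and it vanishes if
it belongs to $\MM_{loc}$. See \cite[I.3.10, I.3.16]{JS}; the variation of $A-A^*$ is
left-continuous, hence locally bounded.
\end{enumerate}

From now on, $\xi$ is measurable with respect to
$\FF_T\subset\FF_\infty=\sigma(\bigcup_t\FF_t)$, $V\in\VV$, and $f(\cdot,y)$ is
progressively measurable for each $y$. The barriers $L,U$ are optional and of class
(D) on $[0,T]$. Conditions (\ref{eq:term}), (H1$'$), (H2)--(H4) and (H6) are in force.
The process in (H6) is written as
\[
X=X_0+H+C,\qquad H\in\MM_{loc},\quad C\in\VV_p .
\]
After setting $f=0$ on a progressive $dt\otimes dP$-null set, we may assume that (H2)
holds for all $(\omega,t)$. Put
\[
h_t=|f(t,L_t)|+|f(t,U_t)|,\qquad B_t=|V|_t+\int_0^th_r\,dr .
\]
By (H2), $|f(t,y)|\le h_t$ whenever $L_t\le y\le U_t$. The paths of $L,U$ are
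bounded, so (H2) and (H4) give $\int_0^Th_r\,dr<\infty$ a.s. Therefore
$\rho_k=\tau_k\wedge\inf\{t:\int_0^th_r\,dr\ge k\}$ is a chain, and
\begin{equation}\label{eq:chain}
EB_{\rho_k}<\infty,\qquad k\ge1 .
\end{equation}

\section{Definition of a solution and uniqueness}\label{sec3}

Since $f,V,L,U$ are fixed, we display only the horizon and the terminal value. For
$\theta=T$ and $\eta=\xi$, the following is the definition used in \cite{KR}.

\begin{definition}\label{def:sol}
Let $\theta\le T$ be a stopping time and $\eta$ an $\FF_\theta$-measurable variable.
A triple $(Y,M,R)$ of adapted processes on $[0,\theta]$ solves RBSDE$^\theta(\eta)$ if
\begin{enumerate}
\item[(a)] $Y$ is regulated, $L\le Y\le U$, $M\in\MM_{loc}$ and $R\in\VV_p$,
\item[(b)] $Y_t=Y_0-\int_0^tf(r,Y_r)\,dr-V_t-R_t+M_t$ for $t\in[0,\theta]$,
\item[(c)] for all $a\ge0$,
\begin{align*}
&\int_0^{\theta\wedge a}(Y_{r-}-\Ll_r)\,dR^{*,+}_r
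+\sum_{r<\theta\wedge a}(Y_r-L_r)\Delta^+R^+_r\\
&\qquad+\int_0^{\theta\wedge a}(\Ul_r-Y_{r-})\,dR^{*,-}_r
+\sum_{r<\theta\wedge a}(U_r-Y_r)\Delta^+R^-_r=0,
\end{align*}
\item[(d)] $Y_{\theta\wedge a}\to\eta$ a.s. as $a\to\infty$.
\end{enumerate}
\end{definition}

By (a), $Y$ is automatically of class (D) and $\int_0^\theta|f(r,Y_r)|\,dr<\infty$.
All four terms in (c) are non-negative, so (c) is equivalent to
\begin{align}
\one_{\{Y_->\Ll\}}\,dR^*\le0,&\qquad \one_{\{Y_-<\Ul\}}\,dR^*\ge0
\quad\mbox{on }(0,\theta],\label{eq:left}\\
\one_{\{Y>L\}}\Delta^+R\le0,&\qquad \one_{\{Y<U\}}\Delta^+R\ge0
\quad\mbox{on }[0,\theta).\label{eq:right}
\end{align}
A solution stopped at a bounded stopping time $\theta'\le\theta$ solves
RBSDE$^{\theta'}(Y_{\theta'})$.

\begin{lemma}\label{lm:mp}
Let $\sigma\le\rho$ be bounded stopping times, and let $D=D_0+M-A$ be of class
\textnormal{(D)} on $[0,\rho]$, with $M\in\MM_{loc}$ and $A\in\VV$. Suppose that for some
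$G\in\VV^+$,
\[
\one_{\{D_->0\}}\,d(A-G)^*\le0\ \mbox{ on }(\sigma,\rho],\qquad
\one_{\{D>0\}}\Delta^+(A-G)\le0\ \mbox{ on }[\sigma,\rho).
\]
Then $E(D_\sigma)^+\le E(D_\rho)^++E(G_\rho-G_\sigma)$.
\end{lemma}

\begin{proof}
Let $\ve>0$ and $\tau=\inf\{t\in[\sigma,\rho]:D_t\le\ve\}\wedge\rho$. Then $D>\ve$ on
$[\sigma,\tau)$ and $D_-\ge\ve$ on $(\sigma,\tau]$, so $A-G$ is non-increasing on
$[\sigma,\tau]$. Thus $D_\sigma\le D_t+G_t-G_\sigma-(M_t-M_\sigma)$ for
$t\in[\sigma,\tau]$. Localizing $M$ and using that $D$ is of class (D), we get
\[
D_\sigma\le E(D_\tau+G_\tau-G_\sigma|\FF_\sigma).
\]
It is now enough to check that $D_\tau+G_\tau\le\ve+(D_\rho)^++G_\rho$. This is clear
if $\tau=\rho$ or $D_\tau\le\ve$. Otherwise $\tau<\rho$ and $D_\tau>\ve\ge D_{\tau+}$,
and then
\[
D_\tau=D_{\tau+}+\Delta^+A_\tau\le\ve+\Delta^+G_\tau\le\ve+G_\rho-G_\tau .
\]
Hence $(D_\sigma)^+\le\ve+E((D_\rho)^++G_\rho-G_\sigma|\FF_\sigma)$. Take expectations
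and let $\ve\downarrow0$.
\end{proof}

\begin{proposition}\label{pr:uniq}
If $(Y,M,R)$ solves \textnormal{RBSDE}$^\theta(\eta)$ and $(Y',M',R')$ solves
\textnormal{RBSDE}$^\theta(\eta')$, then
\begin{equation}\label{eq:contr}
E|Y_\sigma-Y'_\sigma|\le E|\eta-\eta'|
\end{equation}
for every bounded stopping time $\sigma\le\theta$. If $\eta=\eta'$, the two triples
coincide.
\end{proposition}

\begin{proof}
Put $D=Y-Y'$ and $A=\int_0^\cdot(f(r,Y_r)-f(r,Y'_r))\,dr+R-R'$. On $\{D>0\}$ we have
$Y>L$ and $Y'<U$, and on $\{D_->0\}$ we have $Y_->\Ll$ and $Y'_-<\Ul$. Also $D=D_-$
except at countably many times. By (H2), (\ref{eq:left}) and (\ref{eq:right}), Lemma
\ref{lm:mp} applies with $G=0$ and $\rho=\theta\wedge a$, for large $a$. It applies
equally to $-D$, so $E|D_\sigma|\le E|D_{\theta\wedge a}|$. Letting $a\to\infty$ gives
(\ref{eq:contr}). If $\eta=\eta'$, then $Y=Y'$ by (F1). Hence $M-M'=R-R'$, and this
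process vanishes by (F4).
\end{proof}

\section{Existence of a solution on a bounded interval}\label{sec4}

In this section $\theta\le T$ is a bounded stopping time such that
\begin{equation}\label{eq:good}
H^\theta\mbox{ is a uniformly integrable martingale},\qquad
E(|C|_\theta+B_\theta)<\infty ,
\end{equation}
and $\eta$ is $\FF_\theta$-measurable with $L_\theta\le\eta\le U_\theta$. All data are
considered on $[0,\theta]$ only.

Add $V$ to each of $Y,L,U,X,C$, add $V_\theta$ to $\eta$, and replace $f(t,y)$ by
$f(t,y-V_t)$. This turns the problem into an equivalent one with $V=0$ and with the same
$M,R,h$. It preserves (H2), (H3), (\ref{eq:good}) and the class (D) property of the
barriers. The new $C$ need not be predictable, but its predictability is not used in this
section. So we may assume that $V=0$.

\subsection{Minimal pairs of supermartingales}

\begin{definition}
A pair $(I,J)$ of optional processes on $[0,\theta]$ is \emph{admissible} if
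$I_\theta=\eta^+$, $J_\theta=\eta^-$, the process $Y=I-J$ satisfies $L\le Y\le U$, and
\begin{equation}\label{eq:adm}
I+\int_0^\cdot f^+(r,Y_r)\,dr,\qquad J+\int_0^\cdot f^-(r,Y_r)\,dr
\end{equation}
are supermartingales. Pairs are ordered componentwise. An admissible pair is
\emph{minimal} if every admissible pair below it agrees with it $dt\otimes dP$-a.e. on
$[0,\theta]$.
\end{definition}

The components of an admissible pair are non-negative and of class (D). By (F3) they are
regulated.

\begin{lemma}\label{lm:min}
There is a minimal pair $(I,J)$ such that $Y=I-J$ satisfies
\begin{equation}\label{eq:clip}
Y_t=\pi_t(Y_{t+}),\qquad t\in[0,\theta),
\end{equation}
and
\begin{equation}\label{eq:start}
E(I_0+J_0)\le E\Big(|\eta|+|\eta-X_\theta|+|C|_\theta+2\int_0^\theta|f(r,X_r)|\,dr\Big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $I^0$ and $J^0$ be the optional projections of
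\[
\eta^\pm+C^\mp_\theta-C^\mp_t+(X_\theta-\eta)^\pm\one_{\{t<\theta\}}
+\int_t^\theta|f(r,X_r)|\,dr,\qquad t\in[0,\theta],
\]
with upper signs for $I^0$ and lower signs for $J^0$. Since $H^\theta$ is a martingale,
$I^0-J^0=X$ on $[0,\theta)$. For this pair the processes (\ref{eq:adm}) are optional
projections of non-increasing processes. So $(I^0,J^0)$ is admissible. It satisfies
(\ref{eq:start}), and so does every admissible pair below it.

\emph{Step 2.} The limit of a non-increasing sequence of admissible pairs is admissible.
Indeed, the components lie between $0$ and those of the first pair, and the integrands in
(\ref{eq:adm}) are bounded by $h$. By (H3) and dominated convergence, the supermartingale
inequalities pass to the limit.

Put $\phi(I,J)=E\int_0^\theta(I_r+J_r)\,dr\in[0,\infty)$. Given $(I^n,J^n)$, choose an
admissible pair $(I^{n+1},J^{n+1})\le(I^n,J^n)$ at which $\phi$ is within $2^{-n}$ of its
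infimum over the admissible pairs below $(I^n,J^n)$. Let $(\bar I,\bar J)$ be the limit.
If $(I',J')\le(\bar I,\bar J)$ is admissible, then
\[
\phi(\bar I,\bar J)\le\phi(I^{n+1},J^{n+1})\le\phi(I',J')+2^{-n},\qquad n\ge0 .
\]
Hence $(I',J')=(\bar I,\bar J)$ a.e., so $(\bar I,\bar J)$ is minimal.

\emph{Step 3.} Put $I_\theta=\eta^+$, $J_\theta=\eta^-$, and for $t<\theta$ put
\[
I_t=\bar I_{t+}\vee(\bar J_{t+}+L_t),\qquad J_t=\bar J_{t+}\vee(\bar I_{t+}-U_t).
\]
By (F3), $\bar I_{t+}\le\bar I_t$ and $\bar J_{t+}\le\bar J_t$. Since
$L\le\bar I-\bar J\le U$, it follows that
\[
\bar I_{t+}\le I_t\le\bar I_t,\qquad \bar J_{t+}\le J_t\le\bar J_t .
\]
In particular, $(I,J)$ has the same right limits as $(\bar I,\bar J)$ and differs from it
at countably many times at most. So the integrals in (\ref{eq:adm}) are unchanged. In the
Mertens decomposition of either process in (\ref{eq:adm}), the non-decreasing part $K_t$
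is replaced by a value in $[K_t,K_{t+}]$, which gives a non-decreasing process again. Thus
both processes remain supermartingales. Finally, for $t<\theta$,
\[
Y_t=I_t-J_t=Y_{t+}+(L_t-Y_{t+})^+-(Y_{t+}-U_t)^+=\pi_t(Y_{t+}).
\]
Hence $(I,J)$ is admissible and satisfies (\ref{eq:clip}). It lies below
$(\bar I,\bar J)$, so it is minimal and satisfies (\ref{eq:start}).
\end{proof}

\subsection{The Skorokhod condition}

Let $(I,J)$ be the pair of Lemma \ref{lm:min} and $Y=I-J$. Write the Mertens
decompositions of the processes (\ref{eq:adm}) as
\begin{equation}\label{eq:mert}
I+\int_0^\cdot f^+(r,Y_r)\,dr=I_0+M^1-K^1,\qquad
J+\int_0^\cdot f^-(r,Y_r)\,dr=J_0+M^2-K^2 .
\end{equation}

\begin{lemma}\label{lm:flat}
On $(0,\theta]$ we have $\one_{\{Y_->\Ll\}}\,dK^{1,*}=0$ and
$\one_{\{Y_-<\Ul\}}\,dK^{2,*}=0$.
\end{lemma}

\begin{proof}
Replacing $(I,J,L,U,\eta,f(t,y))$ by $(J,I,-U,-L,-\eta,-f(t,-y))$ exchanges the two
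assertions, so we prove the first. For rational $q\ge0$ and $\ve>0$, let
\[
\sigma=q\wedge\theta,\qquad \tau=\inf\{t\in[\sigma,\theta]:Y_t\le L_t+\ve\}\wedge\theta .
\]
If $Y_{t-}>\Ll_t$, then $Y>L+\ve$ on $[q,t)$ for some such $q<t$ and $\ve$. Hence the
countably many intervals $(\sigma,\tau]$ cover the set $\{Y_->\Ll\}$. It is therefore
enough to fix $q,\ve$ and show that $A_\tau=0$, where
\[
A_t=(K^{1,*}_{t\wedge\tau}-K^{1,*}_{t\wedge\sigma})\wedge1 .
\]

For $\delta\in(0,\ve]$ put
\[
g^\delta_t=\big(f^+(t,Y_t-\delta)-f^+(t,Y_t)\big)\one_{[\sigma,\tau)}(t).
\]
Since $L\le Y-\delta\le Y\le U$ on $[\sigma,\tau)$, we have $0\le g^\delta\le h$. We claim that
\begin{equation}\label{eq:claim}
EA_\tau\le\delta+E\int_0^\tau g^\delta_r\,dr .
\end{equation}
By (H3) and dominated convergence, the right-hand side tends to $0$ with $\delta$. So the
claim implies the lemma.

To prove it, consider the c\`adl\`ag process
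\[
W_t=E\Big(A_\tau-\int_0^\tau g^\delta_r\,dr\,\Big|\,\FF_t\Big)-A_t+\int_0^tg^\delta_r\,dr .
\]
It is bounded above by $1$ and vanishes on $[\tau,\infty)$. Let $m\in[0,1]$ be the least
constant such that $W\le m$ on $[\sigma,\infty)$ a.s. Since
$EW_\sigma=EA_\tau-E\int_0^\tau g^\delta_r\,dr$, it suffices to show that $m\le\delta$.

Suppose that $c:=m-\delta>0$. By right-continuity there is a rational $s$ such that, with
$\alpha=s\vee\sigma$, the event $\Lambda=\{W_\alpha>c\}$ has positive probability. Put
\[
\beta=\inf\{t\ge\alpha:W_t\le c\},\qquad D=(W-c)\one_{[\alpha,\beta)} .
\]
We have $\alpha<\beta\le\tau$ on $\Lambda$ and $\beta=\alpha$ off $\Lambda$. Moreover,
$0<D\le\delta$ on $[\alpha,\beta)\subset[\sigma,\tau)$. We shall show that $(I-D,J)$ is
admissible. This contradicts the minimality of $(I,J)$, because $D>0$ on a set of positive
$dt\otimes dP$-measure.

Clearly $D_\theta=0$ and $L\le Y-D\le U$. By (H2), $f^-(r,Y_r-D_r)\le f^-(r,Y_r)$, so
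$J+\int_0^\cdot f^-(r,Y_r-D_r)\,dr$ is a supermartingale. For the first component, note that
$D=W^\beta-W^\alpha+G$, where
\[
G=\one_\Lambda\big((W_\alpha-c)\one_{[\alpha,\infty)}+(c-W_\beta)\one_{[\beta,\infty)}\big)
\]
is adapted and integrable. It is non-decreasing because $W_\beta\le c$. By (\ref{eq:mert})
and the definition of $W$, the process $I-D+\int_0^\cdot f^+(r,Y_r-D_r)\,dr$ is a uniformly
integrable martingale minus
\[
G+\big(K^1-(A^\beta-A^\alpha)\big)
+\int_0^\cdot\one_{[\alpha,\beta)}(r)\big(f^+(r,Y_r-\delta)-f^+(r,Y_r-D_r)\big)\,dr .
\]
All three terms are integrable and non-decreasing: the second because $dA\le dK^{1,*}$, and
the third by (H2) and $D\le\delta$. Thus $(I-D,J)$ is admissible, and (\ref{eq:claim})
follows.
\end{proof}

\subsection{Existence and an a priori estimate}

We state the conclusion for the original data, with $V$ restored.

\begin{proposition}\label{pr:loc}
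Under \textnormal{(\ref{eq:good})}, \textnormal{RBSDE}$^\theta(\eta)$ has a solution
$(Y,M,R)$, and
\begin{equation}\label{eq:est}
E\Big(|R|_\theta+\int_0^\theta|f(r,Y_r)|\,dr\Big)\le
E\Big(|\eta-X_\theta|+|C+V|_\theta+2\int_0^\theta|f(r,X_r)|\,dr\Big).
\end{equation}
\end{proposition}

\begin{proof}
As explained above, we may take $V=0$. Put $Y=I-J$, $M=M^1-M^2$ and $R=K^1-K^2$. Conditions
(a), (b) and (d) of Definition \ref{def:sol} hold by admissibility and (\ref{eq:mert}). Lemma
\ref{lm:flat} gives (\ref{eq:left}). By (\ref{eq:clip}),
$\Delta^+R_t=\pi_t(Y_{t+})-Y_{t+}$. This is positive only if $Y_t=L_t$ and negative only if
$Y_t=U_t$, which is (\ref{eq:right}). Finally, by (\ref{eq:mert}),
\[
E(I_0+J_0)=E\Big(|\eta|+K^1_\theta+K^2_\theta+\int_0^\theta|f(r,Y_r)|\,dr\Big),
\]
so (\ref{eq:est}) follows from (\ref{eq:start}).
\end{proof}

\section{Existence of a solution with arbitrary terminal time}\label{sec5}

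By (F4), there are stopping times $\gamma_k\uparrow\infty$ such that $H^{\gamma_k}$ is a
uniformly integrable martingale and $E|C|_{\gamma_k}<\infty$. With the chain from
(\ref{eq:chain}), put $\theta_k=\rho_k\wedge\gamma_k\wedge k$. Each $\theta_k$ satisfies
(\ref{eq:good}), and almost surely
\begin{equation}\label{eq:exh}
\mbox{for every }a\ge0,\quad \theta_k\ge T\wedge a\ \mbox{ for all large }k .
\end{equation}
Let $N_t=E(\xi|\FF_t)$ be the c\`adl\`ag martingale, and let $Z_t=\pi_t(N_t)$. By Proposition
\ref{pr:loc}, RBSDE$^{\theta_k}(Z_{\theta_k})$ has a solution $(Y^k,M^k,R^k)$. Put
\[
e_j=\sup\{E|Y^k_\sigma-N_\sigma|:\ k\ge j,\ \sigma\mbox{ a stopping time},\
\theta_j\le\sigma\le\theta_k\}.
\]

\begin{lemma}\label{lm:tail}
We have $e_j\to0$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Note that $|Z-N|=(L-N)^++(N-U)^+$ and $N_{T\wedge a}\to\xi$. By (\ref{eq:term}) and
(\ref{eq:exh}),
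\[
\zeta_j:=\sup_{t\in[\theta_j,T]}|Z_t-N_t|\to0\quad\mbox{a.s.}
\]
Fix $\ve>0$ and $n\ge1$. For $k\ge j$ and $\theta_j\le\sigma\le\theta_k$, let
\[
\rho=\inf\{t\in[\sigma,\theta_k]:|Z_t-N_t|>\ve\}\wedge(\rho_n\vee\sigma)\wedge\theta_k .
\]
On $[\sigma,\rho)$ we have $L\le N+\ve$, so $\Ll\le N_-+\ve$ on $(\sigma,\rho]$. Put
$D=Y^k-N-\ve$. On these intervals, $D>0$ implies $Y^k>L$, and $D_->0$ implies $Y^k_->\Ll$.
Also, $\int_0^\cdot f(r,Y^k_r)\,dr+V-B$ is non-increasing. By (\ref{eq:left}) and
(\ref{eq:right}), Lemma \ref{lm:mp} applies to $D$ with $G=B$. In the same way it applies to
$N-Y^k-\ve$, since $U\ge N-\ve$ on $[\sigma,\rho)$. Adding the two inequalities, we obtain
\[
E|Y^k_\sigma-N_\sigma|\le\ve+E\big(|Y^k_\rho-N_\rho|-\ve\big)^++2E(B_\rho-B_\sigma).
\]
Outside $\Gamma=\{\rho_n<T\}\cup\{\zeta_j>\ve\}$ we have $\rho=\theta_k$, and so
$|Y^k_\rho-N_\rho|\le\zeta_j\le\ve$. Moreover,
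$B_\rho-B_\sigma\le B_{\rho_n}-B_{\rho_n\wedge\theta_j}$. Therefore
\[
e_j\le\ve+\sup_\tau E\big(\one_\Gamma(|L_\tau|+|U_\tau|+|N_\tau|)\big)
+2E(B_{\rho_n}-B_{\rho_n\wedge\theta_j}),
\]
where $\tau$ runs over bounded stopping times $\tau\le T$. As $j\to\infty$, the last term
tends to $0$ by (\ref{eq:chain}) and (\ref{eq:exh}), and $P(\Gamma)\to P(\rho_n<T)$. The
latter probability tends to $0$ as $n\to\infty$. Since $L,U,N$ are of class (D), we get
$\limsup_je_j\le\ve$.
\end{proof}

\begin{theorem}\label{th:main}
Let $L,U$ be optional processes of class \textnormal{(D)} satisfying
\textnormal{(\ref{eq:term})}, and let \textnormal{(H1$'$), (H2)--(H4)} and \textnormal{(H6)}
hold. Then \textnormal{RBSDE}$^T(\xi)$ has exactly one solution $(Y,M,R)$, and $Y$ is of class
\textnormal{(D)}. If in addition
\begin{equation}\label{eq:strong}
E\Big(|V|_T+|C|_T+\int_0^T|f(r,X_r)|\,dr\Big)<\infty ,
\end{equation}
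then $E|R|_T+E\int_0^T|f(r,Y_r)|\,dr<\infty$ and $M$ is a uniformly integrable martingale.
\end{theorem}

\begin{proof}
Uniqueness is Proposition \ref{pr:uniq}. For $i\le j\le k\wedge l$, (\ref{eq:contr}) gives
\[
E|Y^k_{\theta_i}-Y^l_{\theta_i}|\le E|Y^k_{\theta_j}-Y^l_{\theta_j}|\le2e_j .
\]
By Lemma \ref{lm:tail}, $Y^k_{\theta_i}$ converges in $L^1$, as $k\to\infty$, to some
$\eta_i\in[L_{\theta_i},U_{\theta_i}]$. Let $(\bar Y^i,\bar M^i,\bar R^i)$ be the solution of
RBSDE$^{\theta_i}(\eta_i)$ given by Proposition \ref{pr:loc}. By (\ref{eq:contr}) again,
\begin{equation}\label{eq:conv}
Y^k_\sigma\to\bar Y^i_\sigma\ \mbox{ in }L^1\quad\mbox{for every stopping time }
\sigma\le\theta_i .
\end{equation}
In particular $\bar Y^{i+1}_{\theta_i}=\eta_i$. By uniqueness, consecutive triples agree on
$[0,\theta_i]$. In view of (\ref{eq:exh}), they define a triple $(Y,M,R)$ on $[0,T]$ which
satisfies (a)--(c) of Definition \ref{def:sol}.

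By (\ref{eq:conv}), $E|Y_\sigma-N_\sigma|\le e_j$ whenever $\theta_j\le\sigma\le\theta_i$.
Applying (\ref{eq:max}) on $[\theta_j,\theta_i]$ and letting $i\to\infty$, we get
\[
\lambda P\Big(\sup_{t\in[\theta_j,T]}|Y_t-N_t|>\lambda\Big)\le e_j,\qquad\lambda>0 .
\]
These suprema are non-increasing in $j$, so they tend to $0$ a.s. Since
$\theta_j\le T\wedge a$ for $a\ge j$, and $N_{T\wedge a}\to\xi$, condition (d) follows.

Assume now (\ref{eq:strong}). Apply (\ref{eq:est}) with $\theta=\theta_i$ and $\eta=\eta_i$.
The right-hand side is bounded in $i$, because
$|\eta_i-X_{\theta_i}|\le U_{\theta_i}-L_{\theta_i}$. Letting $i\to\infty$ gives the
integrability of $|R|_T$ and of $\int_0^T|f(r,Y_r)|\,dr$. By (b), the local martingale $M$ is
then of class (D).
\end{proof}

Theorem 6.5 of \cite{KR} assumes that $E|V|_T$ and $E\int_0^T|f(r,X_r)|\,dr$ are finite and
that $X$ is a difference of two supermartingales of class (D). By (F3), this implies
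(\ref{eq:strong}).

\begin{remark}\label{rem:V}
We explain why the condition on $V$ in (H1$'$) cannot be replaced by $|V|_T<\infty$ a.s.

(i) If $T<\infty$ a.s., the condition is necessary. Indeed, let $(Y,M,R)$ be a solution.
Choose bounded stopping times $\sigma_k\uparrow\infty$ such that $M^{\sigma_k}$ is a martingale
and $|R|_{\sigma_k}+\int_0^{\sigma_k\wedge T}h_r\,dr$ is integrable. Then
$\tau_k=\inf\{t:|V|_t\ge k\}\wedge\sigma_k\wedge T$ is a chain, and
$|V|_{\tau_k}\le2k+|V_{\tau_k}|$. By Definition \ref{def:sol}(b), $V_{\tau_k}$ is integrable.

(ii) The condition can fail. Let $T=1$, let $\FF_t$ be trivial for $t<1$, and let
$V=\chi\one_{[1,\infty)}$ with $\chi$ finite, $\FF_1$-measurable and not integrable. Every
chain is eventually equal to the constant $1$, so no chain has $E|V|_{\tau_k}<\infty$ for all
$k$. By (i), there is no solution, even for $f=0$ and $L=U=\xi=0$.

(iii) For $T=\infty$, it is not enough to add that $|V|$ is locally integrable. Let $\chi_n$
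be independent, equal to $2^n$ with probability $2^{-n}$ and to $0$ otherwise. Take
$V_t=\sum_{1\le n\le t}\chi_n$ with its natural filtration, $f=0$, $\xi=0$, $L=-1$ and $U=1$.
Then $|V|_\infty<\infty$ a.s. and $E|V|_t\le t$. For a solution, (b) and (\ref{eq:left}) would
give $Y_{n-}\ge1\wedge(1+E(Y_n|\FF_{n-}))$. This is incompatible with $|Y|\le1$ and $Y_t\to0$.
\end{remark}

\end{document}
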